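# Non-Uniqueness of Weak Solutions for the Anisotropic Compressible Stokes System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite-energy weak solutions of the quasi-stationary compressible Stokes equations with anisotropic viscosity are not determined by their initial density. No force is applied, the coefficients are constant, the anisotropy may be arbitrarily weak, and the adiabatic exponent is any $\gamma>1$. For each finite $q$ we build a small density in $L^q$ that launches a continuum of solutions in $C_tL^q$, all satisfying the energy equality. The range of $q$ is optimal, since we also show that solutions with bounded density are unique. The construction uses a sequence of laminated microstructures. Each one converts a shear into a much larger change of energy, which the next one feels as a shear.

## 1. Introduction

### 1.1 Presentation of the main result

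A viscous barotropic fluid with negligible inertia is described on $\mathbb T^3$ by

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad -\operatorname{div}\mathbb S+\nabla\rho^\gamma=0,\qquad \int u=0,\qquad \rho|_{t=0}=\rho_0\ge0. \tag{1.1}
$$

Here $\gamma>1$ and $\mathbb S=\mathbb A\nabla u$, where the constant tensor $\mathbb A$ satisfies $\int\mathbb A\nabla v:\nabla v\ge c\int|\nabla v|^2$. The isotropic theory is due to Lions [15, Chapter 8], and Szlenk [17] proved uniqueness in that case for bounded densities. Anisotropy destroys the local effective flux on which this theory rests. Bresch and Jabin [6] overcame this for the Navier–Stokes equations with small anisotropy. Bresch and Burtea [5] then constructed global weak solutions of (1.1) with no restriction on the anisotropy, and proved that they are compact.

These works leave open whether the solutions are unique. We show that they are not. Let $\mu_1,\mu_2,\mu_3>0$ and $\lambda\ge0$. We consider the model operator of [5, 6],

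$$
\operatorname{div}\mathbb S=(\mu_1\partial_1^2+\mu_2\partial_2^2+\mu_3\partial_3^2)u+\lambda\nabla\operatorname{div}u, \tag{1.2}
$$

and the orthotropic law

$$
\mathbb S_{ij}=\frac{\mu_i\mu_j}{\mu_i+\mu_j}(\partial_iu_j+\partial_ju_i)+\lambda\operatorname{div}u\,\delta_{ij}. \tag{1.3}
$$

The second law is frame indifferent, symmetric and positive definite.

**Theorem 1.1.** *Consider (1.2) or (1.3), with $\mu_1,\mu_2,\mu_3$ not all equal. Let $\gamma>1$, $T>0$ and $1\le q<\infty$. There exist a density $\rho_0$, arbitrarily small in $L^q$ and of class $C^1$ outside one closed line, and weak solutions $(\rho^\theta,u^\theta)_{\theta\in[0,1]}$ of (1.1), such that:*

1. *$\rho^\theta\in C([0,T];L^q)$, $u^\theta\in C([0,T];W^{1,q})$, and $\|\rho^\theta(t)\|_{L^\infty}^\gamma+\|\nabla u^\theta(t)\|_{L^\infty}\le C/t$.*
2. *Each solution satisfies the energy equality*
$$\int\rho^\gamma(t)+(\gamma-1)\int_0^t\!\!\int\mathbb S:\nabla u=\int\rho_0^\gamma .$$
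3. *If $\theta\ne\theta'$, then $\int(\rho^\theta)^\gamma(t)\neq\int(\rho^{\theta'})^\gamma(t)$ along a sequence of times tending to $0$.*

**Theorem 1.2.** *For every constant coercive tensor $\mathbb A$, system (1.1) has at most one weak solution with $\rho\in L^\infty((0,T)\times\mathbb T^3)$.*

Thus, for the laws of Theorem 1.1, uniqueness holds in $L^\infty(0,T;L^q)$ if and only if $q=\infty$.

The closest non-uniqueness results concern equations with inertia. They use unstable self-similar profiles [14, 18, 1] or a cascade from high to low frequencies [7]. For the compressible Navier–Stokes equations, Do and Khai [9] recently obtained non-unique finite-energy solutions by perturbing a rotating profile which is pressureless to leading order. Convex integration gives non-unique solutions without an energy inequality [19]. In (1.1) there is no inertia, and the loss of uniqueness comes from the pressure and the anisotropy.

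Several of our tools are borrowed. The idea of a chain in which each scale triggers the next appears in the work of Coiculescu and Palasek [7]. Our microstructure is a time-dependent version of the staircase laminates of Faraco [10] and Astala, Faraco and Székelyhidi [3], and it evolves by the classical lamination formula [11]. To pass from laminates to solutions we combine the transference method of [4, 12] with the singular systems of [13]. Theorem 1.2 follows Yudovich's scheme [20] and uses an estimate of flows in the spirit of [2].

Our data contain vacuum. We do not treat every anisotropic tensor, and we do not decide the isotropic case with unbounded density. Theorem 1.2 does not assert that bounded data remain bounded.

The paper is organized as follows.

- Section 2 introduces laminated flows and shows that they are limits of classical solutions.
- Section 3 proves that one laminate amplifies shear.
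- Section 4 couples infinitely many laminates and proves Theorem 1.1.
- Section 5 proves Theorem 1.2.

### 1.2 Formal approach

This subsection is only a guide. The solutions will be planar, with $u=\nabla\mathcal L^{-1}p$, $p=\rho^\gamma$, and

$$
\mathcal L=\operatorname{div}(M\nabla\,\cdot),\qquad M=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix},\qquad 0<|\kappa|<1 .
$$

If $p$ oscillates rapidly in the direction $\mathbf n$ around a mean $\bar p$, then $\nabla u$ oscillates by $(p-\bar p)\,\mathbf n\otimes\mathbf n/(M\mathbf n\cdot\mathbf n)$. Since $\kappa\ne0$, tilting $\mathbf n$ away from $e_1$ changes the rate of expansion at first order.

Enter a dense layer with normal $e_1$, then a dilute sublayer with normal $e_2$, and repeat this $m$ times. While the matter expands by a factor $\varepsilon^{-1}$, the innermost cell is distorted by $\varepsilon^{-2m}$, and it carries a fraction $\varepsilon^m$ of the mass. A small initial shear therefore changes the energy by a relative amount $\varepsilon^{-m}$ times larger.

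For large $m$, this gain pays for making the laminate very dilute. The change of energy is felt as a shear by a second, slower laminate placed nearby, and so on. An infinite chain of such laminates carries a signal that starts from zero at $t=0$.

## 2. Laminated flows and their approximation

### 2.1 Reduction to a planar system and notation

Assume $\mu_1\neq\mu_2$. We look for solutions independent of $x_3$, of the form $u=\nabla\phi$ for (1.2) and $u_i=\mu_i^{-1}\partial_i\phi$ for (1.3). In the second case $\mathbb S=\nabla^2\phi+\lambda\operatorname{div}u\,I$, and we use the variables $\sqrt{\mu_i}\,x_i$.

In both cases the velocity becomes $\nabla\phi$, where $\sum_i(\mu_i+\lambda)\partial_i^2\phi$ is the mean-free part of $\rho^\gamma$. After a rotation by $\pi/4$ and rescalings of $x$, $t$ and $\rho$, it suffices to study

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad u=\nabla\mathcal L^{-1}\rho^\gamma,\qquad 0\le t\le1, \tag{2.1}
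$$

on a flat two-dimensional torus $\mathbb T$ of area one. Here $\mathcal L^{-1}$ acts on the mean-free part. We also need the system driven by a given field $U$:

$$
\partial_t\rho+\operatorname{div}(\rho(U+v))=0,\qquad v=\nabla\mathcal L^{-1}p,\qquad p=\rho^\gamma. \tag{2.2}
$$

We may assume $q\ge3$. Fix an integer $m\ge400\gamma q$ and set

$$
s=m+6,\quad \Lambda=\frac m{2\gamma},\quad\beta=\frac1{4\gamma},\quad
\varepsilon_n=\exp\big(-(100/99)^n\big),\quad t_n=\varepsilon_n^{100\gamma},\quad\omega_n=\varepsilon_n^{1/(2s)}.
$$

Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $m,\gamma,\kappa,\mathbb T$. Constants $C_*$ may depend on $n$. We first fix a small $\eta>0$ and then take $n\ge n_0$ with $n_0$ large. Note that $C^n\varepsilon_n^c\to0$ for every $c>0$. The norm of $C^1(\mathbb T)^*$ is denoted by $\|\cdot\|_*$.

Let $B_n$ be the closed ball with center $x_n=(2^{-n},0)$ and radius $2^{-n}/10$. Let $\varphi_n$ be a rescaled cutoff, equal to one on $2B_n$ and supported in $\frac52B_n$. These supports are disjoint.

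Let $\mathcal G$ be the Green function of $\mathcal L$. For $f$ supported in $B_n$ put $O_nf=\nabla[(1-\varphi_n)\,\mathcal G*f]$. For some $C_1\ge1$,

$$
\|O_nf\|_{C^{s+2}}\le C_1^n\|f\|_*. \tag{2.3}
$$

Near $0$, $\mathcal G$ is a positive multiple of $\log(x_1^2+x_2^2-2\kappa x_1x_2)$ plus a smooth function. Hence $c_n:=\partial_1\partial_2\mathcal G(x_n-x_{n+1})$ satisfies $\kappa c_n\asymp4^n$.

Until the end of Section 3 we fix $n$ and write

$$
\varepsilon=\varepsilon_n,\qquad t'=t_{n-1}=\varepsilon^{-\gamma}t_n,\qquad\tau=t+t_n .
$$

Let $0\le\chi\le1$ be a fixed bump rescaled to the ball of center $x_n$ and radius $\varepsilon^{1/s}$. Then $\|\chi\|_{H^s}\le C/\varepsilon$ and $\bar\chi:=\int\chi\asymp\varepsilon^{2/s}$. Let $0\le\tilde\chi\le1$ equal one on this ball, be supported in its double, and have $\tilde\chi^{1/\gamma}$ smooth. The dilution $w\in(0,\varepsilon^{m/2}]$ will be chosen in Section 3.2.

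### 2.2 The laminated system

We use the Lagrangian variable $a\in\mathbb T$ and fast variables $y=(y_0,\dots,y_{2m})\in(\mathbb R/\mathbb Z)^{2m+1}$. Let $E_j$ be the average over $y_j,\dots,y_{2m}$, with $E_{2m+1}$ the identity. Put $k_j=e_1$ for even $j$ and $k_j=e_2$ for odd $j$. Set

$$
\pi_0=\tfrac12,\qquad\pi_j=\tfrac1{2(1-\varepsilon)}\ \ (j\text{ odd}),\qquad\pi_j=2\varepsilon\ \ (j\text{ even},\ 0<j<2m),\qquad\pi_{2m}=\varepsilon .
$$

For $0\le j\le 2m+1$, the *cell* $j$ is $\mathcal C_j=\{y: y_k\in[0,\pi_k]\text{ for all }k<j\}$. The *leaf* $j$ is $\mathcal C_j\setminus\mathcal C_{j+1}$, with $\mathcal C_{2m+2}=\emptyset$.

Odd leaves are filled with matter and even leaves are empty. For $1\le j\le2m$, the filled fraction of $\mathcal C_j$ is then $1/2$ if $j$ is odd and $\varepsilon$ if $j$ is even.

Let $\Psi_0$ be the indicator of the filled set. For $0<\nu\le w$ choose $0\le\Psi_\nu\le\Psi_0$, with $\Psi_\nu^{1/\gamma}$ and $\Psi_\nu$ smooth and $\Psi_\nu\to\Psi_0$ in $L^1$. Let $\zeta\le1$ be smooth and periodic, with mean zero, and equal to one on $[0,3/4]$.

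Given initial tilts $\vartheta^{\rm in}=(\vartheta_2^{\rm in},\vartheta_4^{\rm in},\dots,\vartheta^{\rm in}_{2m})\in H^s(\mathbb T)$ and $\vartheta_0^{\rm in}=0$, define

$$
p^{\rm in}=\frac{\tilde\chi(a)\Psi_\nu(y)}{\gamma t_n},\qquad
\varrho=1+(4w\chi+\nu-1)\zeta(y_0),\qquad
h=\sum_{j\text{ odd}}(\vartheta^{\rm in}_{j+1}-\vartheta^{\rm in}_{j-1})\zeta(y_j).
$$

We have $\varrho\ge4w\chi+\nu$, with equality on $\mathcal C_1$. Put $\mathbb E_0=E_0[\varrho\,\cdot\,]$ and $\mathbb E_j=E_j$ for $j\ge1$.

The unknowns are $X=a+\xi(t,a)$ and matrices $G_j(t,a,y_0,\dots,y_{j-1})$ for $0\le j\le 2m+1$, with $G_0=\nabla X$, $\xi(0)=0$ and $G_j(0)=I$. Put $J_j=\det G_j$. The normals are $\mathbf n_j=G_j^{-T}(1,-E_jh)$ for even $j$ and $\mathbf n_j=G_j^{-T}e_2$ for odd $j$. The *laminated system* is

$$
\dot G_j=L_jG_j,\qquad
L_{j+1}=L_j+(P_{j+1}-P_j)\frac{\mathbf n_j\otimes\mathbf n_j}{M\mathbf n_j\cdot\mathbf n_j},\qquad
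J_jP_j=\mathbb E_j\big[p^{\rm in}J_{2m+1}^{1-\gamma}\big], \tag{2.4}
$$

$$
\dot\xi=(U+\nabla\mathcal L^{-1}P)\circ X,\qquad P=P_0\circ X^{-1}. \tag{2.5}
$$

Write $\mathcal E=J_0P_0$, so that $P$ is the image of the measure $\mathcal E\,da$ under $X$. Let $Q(F)=\det F\,F^{-1}MF^{-T}$. The field $V=(\nabla\mathcal L^{-1}P)\circ X$ solves

$$
\operatorname{div}(\nabla V\,Q(\nabla X)-P_0\operatorname{cof}\nabla X)=0,\qquad\int VJ_0=0. \tag{2.6}
$$

By a Neumann series, for $k\ge2$ the operator $\mathcal E\mapsto V$ is bounded from $H^k$ to $H^{k+1}$. It is Lipschitz with respect to $\xi$ in a small ball of $H^{k+1}$.

**Lemma 2.1.** *Let $k\in\{s-1,s\}$. Let $L_0$ and $\vartheta^{\rm in}$ range over bounded subsets of $C([0,1];H^k)$ and $H^s$, with $|L_0|\le1$. For $0\le\nu\le w$, system (2.4) has a unique solution on $[0,1]$, and*

$$
\mathbb E_j[(P_{j+1}-P_j)J_{j+1}]=0,\qquad |L_j|+P_j\le C/\tau,\qquad\mathcal E\le Cw/t_n. \tag{2.7}
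$$

*Uniformly in $\nu$, $\mathcal E$ is bounded in $C_tH^k$. For fixed $\vartheta^{\rm in}$, $\|\mathcal E'(t)-\mathcal E(t)\|_{H^k}\le C_*\int_0^t\|L_0'-L_0\|_{H^k}$.*

**Proof.** This is an ordinary differential equation in the algebra $L^\infty_yH^k_a$. Put $b=|\mathbf n_j|^2/(M\mathbf n_j\cdot\mathbf n_j)\ge1/2$.

The function $D=\mathbb E_jJ_{j+1}-J_j$ solves $\dot D=(\operatorname{tr}L_j-bP_j)D$, so it vanishes. This gives the first identity, and consequently

$$
\mathbb E_j[J_{j+1}P_{j+1}\operatorname{tr}L_{j+1}]=J_jP_j\operatorname{tr}L_j+b\,\mathbb E_j[J_{j+1}(P_{j+1}-P_j)^2].
$$

Differentiating $J_jP_j$ and iterating this identity yields $\dot P_j\le-\gamma P_j\operatorname{tr}L_j$. For $j=0$ we obtain the bound on $\mathcal E$.

If $|L_{j-1}|+P_{j-1}\le C/\tau$, then $\operatorname{tr}L_j\ge P_j/2-C/\tau$. The resulting Riccati inequality bounds $\tau P_j$, and therefore $\tau|L_j|$. By induction, all $G_j$ remain in a compact set of invertible matrices. The Moser and Grönwall inequalities give the remaining assertions. ∎

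### 2.3 Approximation by classical solutions

**Proposition 2.2.** *Let $\mathfrak F$ be a bounded set of pairs $(\vartheta^{\rm in},U)$ in $H^s\times C([0,1];C^{s+2})$. Assume that for each pair, (2.4)–(2.5) with $\nu=0$ has a solution with $\|\xi\|_{C^1_tH^{s+1}}\le C\eta$.*

*For every $\epsilon>0$ one can associate to each pair a $C^1$ solution of (2.2) on $[0,1]$ with the following properties.*

1. *Its initial density depends only on $\vartheta^{\rm in}$ and has positive mass. The solutions form a bounded set in $C^1$ and depend continuously on the pair.*
2. *$\rho(t)$ is supported within distance $\epsilon$ of $X(t,\operatorname{supp}\tilde\chi)$. Moreover, $p+|\nabla v|\le C/\tau$ and $\int p\le Cw/t_n$.*
3. *If two pairs have the same $\vartheta^{\rm in}$ and $\|U'(t)-U(t)\|_{C^{s+2}}\le t^{\Lambda-1}$, then*
$$\|(p'-p)(t)-(P'-P)(t)\|_*\le\epsilon\,t^{\Lambda-1/2}.$$

**Proof.** *Step 1: smoothing the profile.* Insert in (2.4) the gradient $L_0$ of the solution with $\nu=0$. Grönwall's lemma in $L^1_y$ shows that $\mathcal E_\nu\to\mathcal E_0$ uniformly. By Lemma 2.1 and interpolation, the convergence holds in $C_tH^{s-1}$.

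Apply the Lipschitz bound of Lemma 2.1 and Grönwall's lemma to (2.5). For small $\nu$ the laminated system has a solution on $[0,1]$, and $\xi_\nu\to\xi_0$ in $C^1_tH^s$, uniformly on $\mathfrak F$.

For the two pairs of assertion 3, the same argument gives $\|P_\nu'-P_\nu\|_*\le C_*t^\Lambda$, uniformly in $\nu\geq0$. Together with uniform convergence, this gives

$$
\|(P_\nu'-P_\nu)-(P'-P)\|_*\le\tfrac\epsilon2\,t^{\Lambda-1/2}
$$

for small $\nu$. Fix such a $\nu>0$. By Moser's inequality the $G_j$ are now bounded in $C^1_tH^{s-1}$ as functions of $(a,y)$.

*Step 2: a family of lifted systems.* For large $N$, choose $k_j^N$ in the dual lattice of $\mathbb T$, at bounded distance from $N^{j+1}k_j$. Put $\nabla_N=\nabla_a+\sum_jk_j^N\partial_{y_j}$. On a Fourier mode where $\nabla_N$ acts as $2\pi i\mathsf k$, define

$$
\Pi_NZ=\frac{Z\mathsf k\otimes\mathsf k}{|\mathsf k|^2},\qquad I_NZ=\frac{Z\mathsf k}{2\pi i|\mathsf k|^2},
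$$

both being zero if $\mathsf k=0$. Let $R_N$ be the projection on the modes with $\mathsf k=0$.

These multipliers are uniformly bounded and converge pointwise as $N\to\infty$. Hence they converge in norm from $H^{s-1}$ to $H^{s-2}$. The limit $R_\infty$ is the mean, and $I_\infty$ sees only the modes independent of $y$. The range of $\Pi_\infty$ consists of the fields

$$
\nabla_aV(a)+\sum_jA_j(a,y_0,\dots,y_j)\otimes k_j,\qquad E_jA_j=0.
$$

For $N\le\infty$ consider

$$
\begin{aligned}
&\dot\xi=U(t,a+\xi)+I_NZ-R_N(\det F\;I_NZ),\qquad \dot F=\nabla U(t,a+\xi)F+Z,\\
&Z=\Pi_NZ,\qquad\Pi_N\big(ZQ(F)-p\operatorname{cof}F\big)=0,\qquad p=p^{\rm in}(\varrho/\det F)^\gamma .
\end{aligned} \tag{2.8}
$$

The data are $\xi(0)=I_N(F^{\rm in}-I)$ and $F(0)=I+\Pi_N(F^{\rm in}-I)$, where $F^{\rm in}=\begin{pmatrix}\varrho&h\\0&1\end{pmatrix}$.

*Step 3: the laminated flow solves (2.8) for $N=\infty$.* Put $F_j=G_jE_jF^{\rm in}$. Then $\mathbf n_j$ is parallel to $F_j^{-T}k_j$, so $F_{j+1}k_j^\perp$ and $F_jk_j^\perp$ solve the same equation with the same datum. Thus $F_{j+1}-F_j=A_j\otimes k_j$.

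It follows that $(L_{j+1}-L_j)F_{j+1}$ equals $(P_{j+1}-P_j)\det F_{j+1}$ times a matrix independent of $y_j$. Its average vanishes by (2.7), so $E_jA_j=0$. Therefore, with $F=F_{2m+1}$, the field $Z=\dot F-(\nabla U\circ X)F$ lies in the range of $\Pi_\infty$.

Next, put $T_j=((L_j-\nabla U\circ X)M-P_jI)\operatorname{cof}F_j$. Passing from $j$ to $j+1$, the first factor changes by $(P_{j+1}-P_j)\mathsf N_j$, where

$$
\mathsf N_j=\frac{\mathbf n_j\otimes M\mathbf n_j}{M\mathbf n_j\cdot\mathbf n_j}-I,\qquad\mathsf N_j\mathbf n_j=0 .
$$

We have $(\operatorname{cof}F_{j+1})k_j=(\operatorname{cof}F_j)k_j$, which is parallel to $\mathbf n_j$, and $\mathsf N_jF_{j+1}^{-T}=\mathsf N_jF_j^{-T}$. Since $\operatorname{cof}$ is linear, (2.7) gives

$$
(T_{j+1}-T_j)k_j=0,\qquad E_jT_{j+1}=T_j.
$$

Also $\operatorname{div}_aT_0=0$ by (2.6). These relations say that $\Pi_\infty T_{2m+1}=0$, which is the elliptic equation in (2.8). The equation for $\xi$ is (2.5).

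*Step 4: finite $N$.* The projector $\Pi_N$ is orthogonal and commutes with translations. By the Lax–Milgram lemma and difference quotients, $Z\mapsto\Pi_N(ZQ)$ is an isomorphism of $\Pi_NH^{s-2}$. Its bounds depend only on $\|Q\|_{H^{s-2}}$ and the ellipticity of $Q$. Note that $H^{s-2}\subset C^2$ in dimension $2m+3$.

Thus (2.8) is an ordinary differential equation in $H^{s-2}$, locally Lipschitz uniformly in $N$. Along the solution of Step 3, its vector field converges to the one for $N=\infty$. Indeed, with $\mathsf f=p\operatorname{cof}F$,

$$
\Pi_N\big((Z_N-\Pi_NZ_\infty)Q\big)=(\Pi_N-\Pi_\infty)(\mathsf f-Z_\infty Q)+\Pi_N\big(((\Pi_\infty-\Pi_N)Z_\infty)Q\big)\longrightarrow0 .
$$

Hence for large $N$ the solution exists on $[0,1]$. It converges in $C^1_tH^{s-2}$, uniformly on $\mathfrak F$, and it is Lipschitz in $(\vartheta^{\rm in},U)$ uniformly in $N$.

The identity $F=I+\nabla_N\xi$ is propagated. Restrict all functions to $y_j=k_j^N\cdot a$. Then $\nabla_N$ becomes $\nabla$, and $R_N$ becomes the mean. The map $a+\xi$ has positive Jacobian and is homotopic to the identity, so it is a diffeomorphism. Moreover, (2.8) is the Lagrangian form of (2.2), with density $\varrho\,(p^{\rm in})^{1/\gamma}/\det F$.

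Assertions 1 and 2 follow from uniform convergence and (2.7). The restriction of $p\det F$ is bounded and converges weakly to $\mathcal E_\nu$, uniformly on $\mathfrak F$ and in time. Thus $\|p-P_\nu\|_*\to0$. Since $\|p'-p\|_*\le C_*t^\Lambda$ uniformly in $N$, assertion 3 follows as in Step 1. ∎

## 3. Amplification of the shear

### 3.1 The reduced equations

Take $\nu=0$ and suppose that $\nabla U$ is symmetric, so that all $L_j$ are symmetric. For $a\in\operatorname{supp}\chi$, the quantities with index $j$ are constant on $\mathcal C_j$, and we keep the same symbols for these values.

Write $\sigma_j=(L_j)_{11}-(L_j)_{22}$ and $b_j=(L_j)_{12}$. Define the tilt $\vartheta_j$ by $\mathbf n_j\parallel(1,-\vartheta_j)$ for even $j$ and $\mathbf n_j\parallel(-\vartheta_j,1)$ for odd $j$. Its initial value is $\vartheta_j^{\rm in}$ for even $j$ and $0$ for odd $j$. From (2.4),

$$
\begin{aligned}
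&\dot\vartheta_j=(-1)^j\sigma_j\vartheta_j+(1-\vartheta_j^2)b_j,\\
&(\sigma_{j+1}-\sigma_j,\ b_{j+1}-b_j)=\frac{P_{j+1}-P_j}{1-2\kappa\vartheta_j+\vartheta_j^2}\,\big((-1)^j(1-\vartheta_j^2),\,-\vartheta_j\big).
\end{aligned} \tag{3.1}
$$

The quantity $\Phi=M:L_j-P_j$ does not depend on $j$. Hence $\operatorname{tr}L_j=P_j+\Phi-2\kappa b_j$, and the same formula holds in the leaves.

*The reference flow.* If $L_0=P_0=0$ and all tilts vanish, empty leaves keep their volume. Filled leaves have Jacobian $\Theta=(\tau/t_n)^{1/\gamma}$ and pressure $p^*=1/(\gamma\tau)$. Put

$$
H=\tfrac12(1+\Theta),\qquad K=1+\varepsilon(\Theta-1),\qquad r=H/K,\qquad g_0=1,\qquad g_j=Hr^{j-1}\ (j\ge1).
$$

For $1\le j\le2m$ we have $P_j^*=\dot H/H$ if $j$ is odd and $P_j^*=\dot K/K$ if $j$ is even. Also $P_0^*=0$, $P^*_{2m+1}=p^*$, and $\sigma_j^*=\dot g_j/g_j$ for $j\le2m$. We write $g=g_{2m}$. The function $r$ is increasing, $1\le r\le1/\varepsilon$, and

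$$
r\asymp\Theta\ \text{ on }[0,t'],\qquad r\asymp1/\varepsilon\ \text{ on }[t',1],\qquad\int_0^1\frac{dt}{r\tau}\le C. \tag{3.2}
$$

*The perturbation.* For $1\le\ell\le2m+1$, let $z_\ell$ be the logarithm of the ratio between the Jacobian of leaf $\ell$ and its reference value. Let $p^*_\ell=p^*$ for odd $\ell$ and $p_\ell^*=0$ for even $\ell$. Let $v_{j\ell}(t)$ be the volume fraction of leaf $\ell$ in cell $j\ge1$, in the reference flow. Then

$$
P_j=p^*\,\frac{\sum_{\ell\ge j,\ \ell\text{ odd}}v_{j\ell}\exp((1-\gamma)z_\ell)}{\sum_{\ell\ge j}v_{j\ell}\exp z_\ell},\qquad
\mathcal E=w\chi\dot\Theta\sum_{i=0}^md_i\exp((1-\gamma)z_{2i+1}), \tag{3.3}
$$

where $d_i\asymp\varepsilon^i$ is the share of the mass held by leaf $2i+1$.

Each leaf passes a proportion $\varepsilon/(1-\varepsilon)$ of the remaining matter, or of the remaining vacuum, to the later leaves of the same parity. Hence

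$$
v_{j\ell}\le C\varepsilon^{\lfloor(\ell-j)/2\rfloor}. \tag{3.4}
$$

With $\Delta_k=P^*_{k+1}-P_k^*=O(1/\tau)$, the equations take the form

$$
\begin{aligned}
\dot\vartheta_j&=(-1)^j\sigma_j^*\vartheta_j-\sum_{k<j}\Delta_k\vartheta_k+b_0+\mathcal N_j,\\
\dot z_\ell&=-\gamma p_\ell^*z_\ell+2\kappa\sum_{k<\ell}\Delta_k\vartheta_k+2\kappa(p^*_\ell-P^*_\ell)\vartheta_\ell+\Phi-2\kappa b_0+\mathcal N^\ell .
\end{aligned} \tag{3.5}
$$

The term containing $\vartheta_\ell$ is absent when $\ell=2m+1$.

By (3.1), $\tau\mathcal N_j$ is an analytic function of $\tau L_0$ and of $\vartheta_k$, $\tau(P_k-P^*_k)$ for $k\le j$. It vanishes to second order at the origin, with bounds independent of $n$ and $t$. The same holds for $\tau\mathcal N^\ell$, with $k\le\ell$ and the extra argument $z_\ell$.

We solve (2.5), (3.3) and (3.5) for all $a\in\mathbb T$. Since $\mathcal E=0$ outside $\operatorname{supp}\chi$, this produces the same $\xi$ and $\mathcal E$ as the laminated system. The unknown is $Y=(\xi,\vartheta,z)$, with $\xi$ measured in $H^{s+1}$ and the other components in $H^s$.

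The *block* $i$, for $0\le i\le m$, consists of those among $\vartheta_{2i},\vartheta_{2i+1},z_{2i},z_{2i+1}$ that exist. We place $\xi$ in block $0$.

### 3.2 Linear estimates and choice of the dilution

Define the weights

$$
S=t_n^\Lambda,\qquad\Gamma_i=S\,g\,r^{-(1+1/m)(m-i)},\qquad\Omega_i=\Gamma_i+\tau^\Lambda .
$$

We have $\Gamma_0=SHr^{m-2}$ and $\Lambda+1\le(m-2)/\gamma$. Thus (3.2) gives

$$
\tau^\Lambda\le\tau^{\Lambda+1}/t_n\le C\,\Gamma_0/r\qquad\text{on }[0,t']. \tag{3.6}
$$

**Lemma 3.1.** *Replace the terms containing $b_0,\Phi,\mathcal N$ in (3.5), and the right side of (2.5), by given sources. Suppose that on an interval $[0,T']\subset[0,1]$ the sources of block $i$ are bounded by $\tau^{-1}(\phi\,\Gamma_i+A\tau^\Lambda)$, where $\phi\geq0$ and $\sup\phi+\int\phi/\tau\le A$. Then the solution with zero data is bounded in block $i$ by $CA\,\Omega_i$.*

**Proof.** The system is triangular, so we argue by induction. Except for $\vartheta_{2i}$ with $i\ge1$, the diagonal coefficient is nonpositive. For these unknowns it suffices to note that $\int_0^t\Omega_i/\tau\le C\Omega_i(t)$, because $\Gamma_i/H$ is nondecreasing.

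The unknown $\vartheta_{2i}$ is driven only by earlier blocks, and $\Gamma_{i-1}\le\Gamma_i/r$. Its total source is therefore at most $C\tau^{-1}((\phi+A/r)\Gamma_i+A\tau^\Lambda)$.

Its propagator from $t_1$ to $t$ is $g_{2i}(t)/g_{2i}(t_1)\le\Gamma_i(t)/\Gamma_i(t_1)$. By (3.2) and (3.6), this handles all terms except $A\tau^\Lambda$ at times $t_1\ge t'$. At such times the propagator is at most $C(t/t_1)^{1/\gamma}$, and the contribution is at most $CA\tau^\Lambda$. ∎

The next lemma shows that the largest possible amplification is attained.

**Lemma 3.2.** *Let $\vartheta$ solve the first line of (3.5) with $\mathcal N=0$, zero data, and a given source $b_0\ge0$. Then*

$$
\vartheta_{2m}(t')\ge C^{-1}g(t')\int_0^{t_n}b_0 .
$$

**Proof.** For odd $j$ put $\varsigma=\vartheta_j+\vartheta_{j-1}$ and $d=\vartheta_{j+1}-\vartheta_{j-1}$. Since $\sigma^*_{k+1}-\sigma_k^*=(-1)^k\Delta_k$, subtracting consecutive equations gives

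$$
\dot\varsigma+\sigma_j^*\varsigma=2\dot\vartheta_{j-1},\qquad\dot d=\sigma^*_{j+1}d+\frac{\dot r}r\,\varsigma .
$$

If $\dot\vartheta_{j-1}\ge0$, then $\varsigma$, $d$ and $\dot d$ are nonnegative. Starting from $\dot\vartheta_0=b_0$, we obtain $\dot\vartheta_{2i}\ge b_0$ for every $i$.

Now take $j=2m-1$. On $[0,2t_n]$ we have $g_j,g\asymp1$ and $\dot r/r\asymp1/t_n$. Hence $\varsigma\ge C^{-1}\int_0^{t_n}b_0$ on $[t_n,2t_n]$. Finally,

$$
\vartheta_{2m}(t')\ge d(t')\ge g(t')\int_{t_n}^{2t_n}\frac{\dot r\,\varsigma}{r\,g}. \qquad ∎
$$

We now prescribe the signal that laminate $n$ will emit. With $\alpha_n=(4C_1)^{-n}$, set

$$
\psi_n(t)=\frac{\dot\Theta}{\tau}\int_{t_n}^{\max(t,t_n)}r^{2m},\qquad
\mathfrak m_n(t)=(-1)^n\alpha_n\,t'^{\,\Lambda-1}\frac{\psi_n(t)}{\psi_n(t')}.
$$

We have $\psi_n\le\dot\Theta r^{2m}$, and the two sides are comparable for $t\ge2t_n$. By (3.2),

$$
|\mathfrak m_n(t)|\le C\alpha_nt^{\Lambda-1}\min(t/t',t'/t),\qquad|\mathfrak m_n|\asymp\alpha_nt'^{\,\Lambda-1}\ \text{ on }[t'/2,t']. \tag{3.7}
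$$

Let $\mathcal A$ be the value of $\vartheta_{2m}(t')/g(t')$ for the linear system of Lemma 3.2 with source $b_0=c_n\mathfrak m_{n+1}$. This source has constant sign. Lemmas 3.1 and 3.2, with (3.7) for the index $n+1$, show that

$$
C^{-n}S\le|\mathcal A|\le CS,
$$

and that $\kappa\mathcal A$ has the sign of $(-1)^{n+1}$. We can therefore define $w>0$ by

$$
\mathfrak m_n=-\frac{2\kappa(\gamma-1)(1-\varepsilon)}\gamma\,d_m\,\mathcal A\,w\bar\chi\,\psi_n. \tag{3.8}
$$

Since $\psi_n(t')\asymp\varepsilon^{-2m-1}/t'$ and $t'^{\,\Lambda}=S\varepsilon^{-m/2}$, we get $w\bar\chi\le C^n\varepsilon^{m/2+1}$. In particular $w\le\varepsilon^{m/2}$, as required, and

$$
w\|\chi\|_{H^s}\dot\Theta\le\varepsilon^4,\qquad
w\bar\chi\,\dot\Theta\,\varepsilon^i\Gamma_i\le C^n\varepsilon^{(m-i)/m}\,\tau^{\Lambda-1}\min(\tau/t',t'/\tau). \tag{3.9}
$$

To check the second bound, evaluate it at $t=t'$. Then note that $\dot\Theta\Gamma_i$ is comparable to a power of $\tau$ with exponent at least $\Lambda$ on $[0,t']$, and with exponent $2/\gamma-1\le\Lambda-2$ on $[t',1]$.

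### 3.3 Choice of the initial tilts

Let $\mathcal U_n$ be the set of $U\in C([0,1];C^{s+2})$ with symmetric gradient such that $\|U(t)\|_{C^{s+2}}\le2\eta$ and $|U(t,0)|\le\eta2^{-n}$.

For $U\in\mathcal U_n$ and small $Y$, relations (2.6), (3.3) and (3.9) bound $\dot\xi$, $L_0$ and $P_0$ by $C\eta$. Let $Y'$ correspond to a second field $U'=U+W\in\mathcal U_n$, and write $\delta$ for differences. Then

$$
\|\delta\dot\xi-W\circ X'\|+\|\delta L_0-\nabla W\circ X'\|+\|\delta P_0\|\le C\eta\|\delta\xi\|+C\varepsilon^4\sum_i\varepsilon^i\|\delta z_{2i+1}\|. \tag{3.10}
$$

An arbitrary $U$ would destroy the laminate through the amplification just described. We prevent this by adapting the initial tilts to $U$.

**Proposition 3.3.** *There is a continuous bounded map $U\mapsto\vartheta^{\rm in}[U]$ from $\mathcal U_n$ to $H^s$ such that the corresponding solution exists on $[0,1]$ and satisfies $\|Y(t)\|\le C\eta\,\tau^{2\beta}$.*

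**Proof.** Impose $\vartheta_{2i}(1)=0$ for $i\ge1$, and zero initial values for all other unknowns. With these conditions, sources bounded by $\tau^{2\beta-1}$ produce a solution of the triangular linear system bounded by $C\tau^{2\beta}$.

This is clear for the unknowns integrated forward. For the others it follows from

$$
\frac{g_{2i}(t)}{g_{2i}(t_1)}\le C\Big(\frac{t+t_n}{t_1+t_n}\Big)^{1/\gamma}\quad(t\le t_1),\qquad 2\beta<\frac1\gamma .
$$

Use the norm $\sup\tau^{-2\beta}\|Y\|$. By (3.10) and the structure of $\mathcal N$, the nonlinear problem is a contraction on a ball of radius $C\eta$, with constant $C\eta$. The fixed point is Lipschitz in $U$. We set $\vartheta^{\rm in}_{2i}[U]=\vartheta_{2i}(0)$. ∎

### 3.4 Response to a change of the driving field

Put $\hat\omega=\omega_n^{201/200}$. For large $n$,

$$
\varepsilon^{1/s}+C^n\omega_{n+1}\le\hat\omega,\qquad C^n\hat\omega\le\omega_n/2 .
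$$

**Proposition 3.4.** *Let $U,U+W\in\mathcal U_n$ and $\theta\in[0,1]$. Assume*

$$
\|W(t)\|_{C^{s+2}}\le\eta\,t^{\Lambda-1},\qquad
|\partial_2W_1(t,x_n)-\theta c_n\mathfrak m_{n+1}(t)|\le\hat\omega\,\tau^\Lambda/t_n. \tag{3.11}
$$

*Then the laminated flow driven by $U+W$, with the same initial tilts $\vartheta^{\rm in}[U]$, exists on $[0,1]$ and satisfies $\|Y'\|\le C\eta\tau^{2\beta}$. Moreover,*

$$
\|P'(t)-P(t)-\theta\,\mathfrak m_n(t)\delta_{x_n}\|_*\le\tfrac12\,\omega_n\,t^{\Lambda-1}\min(1,t/t_n)^{1/2}. \tag{3.12}
$$

**Proof.** *Step 1: upper bound.* We first observe that

$$
\varepsilon^{-2}\Gamma_m\le C\varepsilon^{-2m-1}t_n^{\Lambda-1}\le t_n^{\Lambda/2}. \tag{3.13}
$$

In particular $\Omega_i\le C\tau^{2\beta}$.

Let $D$ be the supremum of $\|\delta Y_i\|/\Omega_i$ over all blocks and over an interval $[0,T']$. Suppose that $D\le\sqrt\eta$. Then $\|Y\|+\|Y'\|\le C\sqrt\eta\,\tau^{2\beta}$.

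For $i'>i$ we have $\Gamma_{i'}\le\varepsilon^{-(i'-i)-1}\Gamma_i$. Hence (3.3) and (3.4) give

$$
\tau\|\delta P_j\|\le CD(\varepsilon^{-2}\Gamma_i+\tau^\Lambda)\qquad(1\le j\le2i+1).
$$

If $\tau\le t_n^{1/2}$, then $\tau^\beta\varepsilon^{-2}\le1$. If $\tau\ge t_n^{1/2}$, then $\varepsilon^{-2}\Gamma_i\le\tau^\Lambda$ by (3.13). In both cases $\tau^\beta(\varepsilon^{-2}\Gamma_i+\tau^\Lambda)\le C\Omega_i$.

The right side of (3.10) is at most $C\eta D\,\Omega_0$. It follows that, in block $i$,

$$
\|\delta\mathcal N\|\le C\sqrt\eta\,(D+\eta)\,\tau^{\beta-1}\Omega_i. \tag{3.14}
$$

Lemma 3.1 now gives $D\le C\eta+C\sqrt\eta\,D$, so $D\le C\eta$. By continuity, the solution exists on $[0,1]$ and

$$
\|\delta Y_i\|\le C\eta\,\Omega_i. \tag{3.15}
$$

*Step 2: the innermost tilt.* Fix $a\in\operatorname{supp}\chi$. Then $|X'(t,a)-x_n|\le\hat\omega+t$. By (3.10) and (3.11),

$$
\delta b_0=\theta c_n\mathfrak m_{n+1}+O(\hat\omega\tau^\Lambda/t_n+\Omega_0).
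$$

On $[0,t']$, compare $\delta\vartheta$ with $\theta$ times the linear solution that defines $\mathcal A$. By (3.6) and (3.14), the difference has sources bounded by $C\tau^{-1}(\hat\omega/r+\tau^\beta)\Gamma_i$. Since $t'^{\,\beta}\le\hat\omega$, Lemma 3.1 yields

$$
\delta\vartheta_{2m}(t')/g(t')=\theta\mathcal A+O(\hat\omega S).
$$

On the other hand, (3.5), (3.14) and (3.15) give

$$
\frac d{dt}\frac{\delta\vartheta_{2m}}g=O\Big(\frac1\tau\Big(\frac Sr+S\tau^\beta+\frac{\tau^\Lambda}g\Big)\Big).
$$

Integrate from $t'$ in both directions, using (3.2), (3.6) and $\varepsilon\log(1/t')\le\hat\omega$. We obtain on $[0,1]$

$$
\delta\vartheta_{2m}=\theta\mathcal Ag+O(\mathcal R),\qquad\mathcal R=(\hat\omega+r^{-1}+\tau^\beta)\Gamma_m+\tau^\Lambda .
$$

The function $\mathcal R$ is nondecreasing.

*Step 3: the energy.* We have $\gamma p^*=1/\tau$ and $\tau\Delta_{2m}=(1-\varepsilon)/(\gamma K)$. The equation for the last leaf therefore gives

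$$
\frac d{dt}(\tau\,\delta z_{2m+1})=\frac{2\kappa(1-\varepsilon)}{\gamma K}\,\delta\vartheta_{2m}+O(\mathcal R).
$$

Integrate, use $g/K=r^{2m}$, and insert the result in (3.3). By (3.8) and (3.15),

$$
\delta\mathcal E=\theta\,\mathfrak m_n\frac\chi{\bar\chi}+O\Big(w\chi\dot\Theta\Big(\varepsilon^m\mathcal R+\sum_{i<m}\varepsilon^i\Omega_i\Big)\Big).
$$

Now apply (3.9), noting that $(r^{-1}+\tau^\beta)\min(\tau/t',t'/\tau)\le C\varepsilon$ and $\varepsilon^{1/m}\le\hat\omega$. The error term has $L^1$ norm at most $C^n\hat\omega\,\tau^{\Lambda-1}$.

For a test function $f$ with $\|f\|_{C^1}\le1$,

$$
\langle P'-P,f\rangle=\int\delta\mathcal E\;f(X')+O\big(w\bar\chi\dot\Theta\,\Omega_0\big).
$$

The last term obeys the same bound. Replacing $f(X')$ by $f(x_n)$ in the main term costs $|\mathfrak m_n|(\hat\omega+t)\le C\hat\omega\,t^{\Lambda-1}$, by (3.7). This proves (3.12) for $t\ge t_n$.

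For $t\le t_n$ we have $\mathfrak m_n=0$, and all Lipschitz constants in the system are $O(1/t_n)$. Grönwall's lemma gives $\|\delta Y\|\le Ct^\Lambda$. Hence $\|P'-P\|_*\le C\varepsilon^4t^\Lambda$, which completes the proof. ∎

## 4. Construction of solutions

For each $n\ge n_0$, let $\mathfrak F$ consist of the pairs $(\vartheta^{\rm in}[U],U)$ and $(\vartheta^{\rm in}[U],U+W)$ from Propositions 3.3 and 3.4. Apply Proposition 2.2 with $\epsilon=\omega_n/2$. Denote the resulting pressures by $\mathcal S_n(U,0)$ and $\mathcal S_n(U,W)$. They have the same initial value.

These pressures are supported in $B_n$. Indeed, $|\dot X|\le C\eta|X|+\eta2^{-n}+C\varepsilon_n^4$, so $X(t,\operatorname{supp}\tilde\chi)\subset\frac12B_n$. Moreover, under (3.11),

$$
\|\mathcal S_n(U,W)-\mathcal S_n(U,0)-\theta\,\mathfrak m_n\delta_{x_n}\|_*\le\omega_nt^{\Lambda-1}\min(1,t/t_n)^{1/2}. \tag{4.1}
$$

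Let $\mathcal M_n$ be the closure, for $\|\cdot\|_*$, of the measures supported in $B_n$. We work in the Fréchet space $\prod_{n\ge n_0}C([0,1];\mathcal M_n)$. For $f=(f_n)$ set

$$
U_n[f]=\sum_{k\ne n}O_kf_k-\sum_k(O_kf_k)(t,0).
$$

The second sum places us in the frame where the accumulation point of the balls is at rest.

### 4.1 The first solution

Consider the closed convex set defined by $\|f_n(t)\|_*\le\varepsilon_n$ for all $n$ and $t$. On it, (2.3) gives

$$
\|U_n[f]\|_{C^{s+2}}\le\eta,\qquad|U_n[f](t,0)|\le\eta2^{-n-1}.
$$

The map $f\mapsto(\mathcal S_n(U_n[f],0))_n$ is continuous. It preserves the set, because $Cw/t_n\le\varepsilon_n$. Each component of its image is bounded in $C^1$, so the image is relatively compact.

The Schauder–Tychonoff theorem gives a fixed point $(p_n)$. Put $U_n=U_n[(p_k)]$. From now on the initial density is fixed:

$$
\rho_0=\sum_np_n(0)^{1/\gamma}.
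$$

### 4.2 The other solutions

For $\theta\in[0,1]$, let $\mathcal K_\theta$ be the closed convex set defined by

$$
\|f_n(t)-\theta\,\mathfrak m_n(t)\delta_{x_n}\|_*\le\omega_nt^{\Lambda-1}\min(1,t/t_n)^{1/2}\qquad\text{for all }n,t .
$$

We check that $W=U_n[f]$ is admissible in Proposition 3.4 whenever $f\in\mathcal K_\theta$.

By (2.3) and (3.7), $\|O_kf_k\|_{C^{s+2}}\le C4^{-k}t^{\Lambda-1}$. This gives $U_n+W\in\mathcal U_n$ and the first bound in (3.11).

The main part of $f_{n+1}$ contributes exactly $\theta c_n\mathfrak m_{n+1}$ to $\partial_2W_1(t,x_n)$. The remaining contributions are as follows.

- The errors with $k>n$ give at most $C^n\omega_{n+1}t^{\Lambda-1}$.
- The main parts with $k\ge n+2$ give at most $Ct^{\Lambda-2}t_{n+1}$.
- All terms with $k<n$ together give at most $Ct^{\Lambda-1}(t/t_{n-1})^{1/2}$.

Since $t_{n+1}/t_n\le t_n/t_{n-1}\le\varepsilon_n$, their sum is at most $\hat\omega\,\tau^\Lambda/t_n$. Thus (3.11) holds.

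By (4.1), the map $f\mapsto(\mathcal S_n(U_n,U_n[f])-p_n)_n$ sends $\mathcal K_\theta$ into itself. As before, it is continuous with relatively compact image. Let $f^\theta$ be a fixed point and put $p_n^\theta=p_n+f_n^\theta$. Then $\rho_n^\theta=(p_n^\theta)^{1/\gamma}$ solves (2.2) with driving field $U_n[(p_k^\theta)]$, and its initial value does not depend on $\theta$.

### 4.3 Proof of Theorem 1.1

Set $\rho^\theta=\sum_n\rho_n^\theta$ and $p^\theta=\sum_np_n^\theta$. The supports are disjoint, so $p^\theta=(\rho^\theta)^\gamma$. By Proposition 2.2,

$$
\|p_n^\theta(t)\|_{L^q}^q\le C\varepsilon_n^{m/2}t_n^{-q}\le C\varepsilon_n^{m/4}.
$$

Hence $p^\theta\in C([0,1];L^q)$ and $u^\theta=\nabla\mathcal L^{-1}p^\theta\in C([0,1];W^{1,q})$. The norms are as small as we wish when $n_0$ is large.

Outside $\operatorname{supp}\varphi_k$ we have $\nabla\mathcal L^{-1}p_k^\theta=O_kp_k^\theta$. This has two consequences. First, Proposition 2.2 gives $p^\theta+|\nabla u^\theta|\le C/t$. Second, near $B_n$ the velocity transporting $\rho_n^\theta$ is $u^\theta-u^\theta(t,0)$.

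We may therefore sum the continuity equations. After a translation by $\int_0^tu^\theta(\cdot,0)$, we obtain a solution of (2.1) with datum $\rho_0$. This datum is $C^1$ away from the origin.

Summing the identities $\frac d{dt}\int p_n^\theta=-(\gamma-1)\int p_n^\theta\operatorname{div}u^\theta$ gives the energy equality, because $\int p\operatorname{div}u=\int\mathbb S:\nabla u$ in the original variables.

Finally, take $t=t_{n-1}$. The definition of $\mathcal K_\theta$ and (3.7) give

$$
\int p^\theta(t)-\int p^{\theta'}(t)=t^{\Lambda-1}\big((\theta-\theta')(-1)^n\alpha_n+O(\omega_{n-1})\big).
$$

Since $\omega_{n-1}=o(\alpha_n)$, this is nonzero for all large $n$ when $\theta\ne\theta'$. The reduction of Section 2.1 concludes the proof. ∎

## 5. Uniqueness for bounded densities

We prove Theorem 1.2. The notation of this section is independent of the previous ones. Let $(\rho^i,u^i)$, $i=1,2$, be two solutions with bounded densities and the same datum. It suffices to show that they agree on an interval whose length depends only on the bounds.

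**Step 1: the flows.** Calderón–Zygmund theory gives $\|\nabla u^i(t)\|_{L^k}\le Ck$ for $k\ge2$. Thus $u^i$ is log-Lipschitz, and $\int\exp(c_0|\nabla u^i|)\le C$ for some $c_0>0$.

Let $\tilde\rho^i,\tilde u^i,\tilde p^i$ be the spatial mollifications of $\rho^i,u^i,(\rho^i)^\gamma$. The symbol $o(1)$ refers to the limit in which the mollification is removed. Let $X^i$ be the flow of $\tilde u^i$. These flows and their inverses converge uniformly.

Omit the index and put $N=\exp\int_0^t|\nabla\tilde u|\circ X$. It bounds $\nabla X$ and its inverse. Therefore

$$
\int f\circ X\le\|f\|_{L^2}\Big(\int N^3\Big)^{1/2}.
$$

For $t\le t_1=c_0/44$, Jensen's inequality gives

$$
\int N(t)^{22}\le\frac1t\int_0^t\!\!\int\exp(22t|\nabla\tilde u|)\circ X\le C\Big(\int N(t)^{22}\Big)^{1/2}.
$$

Hence $\int N^{22}\le C$. Define

$$
\Phi=X^2\circ(X^1)^{-1},\qquad\Xi=(\nabla\Phi-I,\ \operatorname{cof}\nabla\Phi-I).
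$$

On $[0,t_1]$ we obtain $\|\Xi\|_{L^4}\le C$ and $\int f\circ\Phi\le C\|f\|_{L^2}$.

Let $A_1=\nabla\tilde u^1$, $A_2=\nabla\tilde u^2\circ\Phi$ and $g=1+|A_1|+|A_2|$. Then $g$ is exponentially integrable. Splitting according to the size of $g$ gives, with $y=\|\Xi\|_{L^2}$,

$$
\|g\,\Xi\|_{L^2}\le Cy\log(2+1/y). \tag{5.1}
$$

**Step 2: the pressures.** By the DiPerna–Lions commutator lemma [8], $\partial_t\tilde\rho^i+\operatorname{div}(\tilde\rho^i\tilde u^i)\to0$ in $L^1_{t,x}$. Integrating along the flows,

$$
\|(\tilde\rho^2\circ\Phi)\det\nabla\Phi-\tilde\rho^1\|_{L^1}=o(1). \tag{5.2}
$$

The densities are bounded, and $\tilde p^i-(\tilde\rho^i)^\gamma\to0$ in every $L^k_{t,x}$ with $k<\infty$. It follows that

$$
\|\tilde p^2\circ\Phi-\tilde p^1\|_{L^2}\le Cy+o(1),
$$

where the last term tends to zero in $L^2(0,t_1)$.

**Step 3: conclusion.** Piola's identity gives $\operatorname{div}((\mathbb AA_2-\tilde p^2\circ\Phi\,I)\operatorname{cof}\nabla\Phi)=0$. Subtract the equation for $\tilde u^1$ and test with $\tilde u^2\circ\Phi-\tilde u^1$, whose gradient is $A_2-A_1+O(g|\Xi|)$. Coercivity yields

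$$
\|A_2-A_1\|_{L^2}\le C\|g\,\Xi\|_{L^2}+o(1). \tag{5.3}
$$

With $D_t=\partial_t+\tilde u^1\cdot\nabla$, we have

$$
\begin{aligned}
D_t\nabla\Phi&=A_2\nabla\Phi-\nabla\Phi A_1,\\
D_t\operatorname{cof}\nabla\Phi&=(\operatorname{tr}A_2\,I-A_2^T)\operatorname{cof}\nabla\Phi-\operatorname{cof}\nabla\Phi\,(\operatorname{tr}A_1\,I-A_1^T).
\end{aligned}
$$

Thus $|D_t\Xi|\le C|A_2-A_1|+Cg|\Xi|$. By (5.1) and (5.3),

$$
\dot y\le Cy\log(2+1/y)+o(1),\qquad y(0)=0 .
$$

Osgood's lemma shows that $y\to0$. The limit of $\Phi$ is therefore a translation $x+c(t)$.

By (5.2), $\rho^2(t,\cdot+c)=\rho^1(t)$, and hence $u^2(t,\cdot+c)=u^1(t)$. It follows that $\dot c=u^2(t,\cdot+c)-u^1(t)=0$. Since $c(0)=0$, the two solutions coincide on $[0,t_1]$. ∎
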